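\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\title{A short proof that frozen $(\Delta+1)$-colourings are rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a connected graph with $n$ vertices and maximum degree $\Delta$, where $3\leq\Delta\leq n-2$. A proper $(\Delta+1)$-colouring of $G$ is \emph{frozen} if no single vertex can be recoloured. Bonamy, Bousquet and Perarnau proved that the proportion of frozen colourings is at most $(6/7)^{n/(\Delta+1)}$.

We prove their theorem, with a better constant, by one greedy count. A separate short argument lowers the bound to $e^{-cn\log(\Delta)/\Delta}$ for an absolute constant $c>0$, which is optimal up to the value of $c$.
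\end{abstract}

\section{Introduction}

All our graphs are finite and simple, and all colourings are proper. We write $G=(V,E)$ for a graph with $n$ vertices and maximum degree $\Delta$. A $k$-colouring takes its colours from $[k]=\{1,\dots,k\}$. Joining two $k$-colourings of $G$ whenever they disagree on just one vertex defines the \emph{$k$-recolouring graph} of $G$. For $k=\Delta+1$, its isolated vertices are the \emph{frozen} colourings: those in which each closed neighbourhood contains all $\Delta+1$ colours.

\paragraph*{Glauber dynamics.}

A standard way of sampling a colouring is to run Glauber dynamics, a random walk on the recolouring graph. With at least $\Delta+2$ colours the walk can reach every colouring. With $\Delta+1$ colours it can neither enter nor leave a frozen one. Feghali, Johnson and Paulusma~\cite{FJP} proved that if $G$ is connected and $\Delta\geq 3$, then all the other $(\Delta+1)$-colourings lie in one component of the recolouring graph. Started there, the walk converges to the uniform distribution on that component. The proportion of frozen colourings is exactly the total variation distance between this limit and the uniform distribution on all $(\Delta+1)$-colourings.

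\paragraph*{Results.}

Following~\cite{BBP}, we write $\Omega(G)$ for the set of all $(\Delta+1)$-colourings of $G$ and $\Omega^*(G)$ for the set of frozen ones. A uniformly random element of $\Omega(G)$ is frozen with probability
\[
p(G):=\frac{|\Omega^*(G)|}{|\Omega(G)|}\;.
\]
Our purpose is to give a short proof of the main theorem of Bonamy, Bousquet and Perarnau~\cite[Theorem~1]{BBP}. Their statement is the bound with base $6/7$ below, for $\Delta\geq 3$.

\begin{theorem}\label{thm:main}
Every connected graph $G$ with $n$ vertices and maximum degree $\Delta\leq n-2$ satisfies
\[
p(G)\leq \big(1/\sqrt{2}\big)^{\frac{n}{\Delta+1}}\leq (6/7)^{\frac{n}{\Delta+1}}\;.
\]
\end{theorem}

The only earlier proof we know is the one in~\cite{BBP}. It extends the problem to frugal colourings of induced subgraphs and deletes one closed neighbourhood $N[x]$ at a time. Each deletion gains a factor $6/7$, through three cases that depend on the number of colours at distance two from $x$ and on the number of twins of $x$.

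The proof given here has no cases. We colour the vertices one by one, in an order that leaves at least two choices at every step but the last. If the colouring is to be frozen, then a vertex that completes a closed neighbourhood has only one choice. These vertices form a dominating set, so there are at least $n/(\Delta+1)$ of them.

Two of the ingredients are borrowed. Comparing both counts with the same greedy product is the idea of~\cite[Lemma~8]{BBP}. The order is the one familiar from Lov\'asz's proof of Brooks' theorem~\cite{Lovasz}; Crane, Feghali, Lucke, Sullivan and Warr~\cite{CFLSW} recently counted greedy choices along it to find exponentially many $\Delta$-colourings. What we add is the dominating set of forced vertices, which replaces the main lemma of~\cite{BBP} and its iteration.

The authors of~\cite{BBP} expected that their exponent could be improved as a function of $\Delta$. For every $\Delta\geq 3$, they also constructed arbitrarily large connected $\Delta$-regular graphs with $p(G)\geq e^{-3n\log(\Delta)/\Delta}$~\cite[Proposition~4]{BBP}. With a little more work, our count shows that this exponent has the right order.

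\begin{theorem}\label{thm:sharp}
Under the hypotheses of Theorem~\ref{thm:main},
\[
p(G)\leq (\Delta+1)^{-\frac12\left(\frac{n}{\Delta+1}-1\right)}\;.
\]
\end{theorem}

\begin{corollary}\label{cor:sharp}
Under the same hypotheses, $p(G)\leq e^{-\frac{\log(\Delta+1)}{4(\Delta+1)}\cdot n}$ and $p(G)\leq\sqrt{2/n}$.
\end{corollary}

In particular, $p(G)\to 0$ as $n\to\infty$, uniformly in $\Delta$. So for these graphs the condition $\Delta=o(n)$ can be dropped from the sampling result~\cite[Corollary~2]{BBP}, as was suggested there.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:sharp} is needed only for Theorem~\ref{thm:sharp} and its corollary. None of the proofs relies on an outside result.

\section{Preliminaries}

The \emph{closed neighbourhood} $N[v]$ of a vertex $v$ consists of $v$ and its neighbours. We need just one property of frozen colourings.

\begin{claim}\label{cla:once}
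In a frozen colouring, each colour occurs exactly once in each closed neighbourhood. In particular, if $\Omega^*(G)\neq\emptyset$, then $G$ is $\Delta$-regular.
\end{claim}
\begin{proof}
The set $N[v]$ has at most $\Delta+1$ vertices and contains all $\Delta+1$ colours.
\end{proof}

\section{Probability of frozen colourings}\label{sec:main}

Given a linear order on $V$, let $a(v)$ be one plus the number of neighbours of $v$ that come after $v$. Let $D$ be the set of all $v$ such that $v$ is the last vertex of $N[u]$ for some $u\in V$.

\begin{lemma}\label{lem:greedy}
For every linear order on the vertices of a $\Delta$-regular graph $G$,
\[
|\Omega(G)|\geq\prod_{v\in V}a(v)
\qquad\text{and}\qquad
|\Omega^*(G)|\leq\prod_{v\in V\setminus D}a(v)\;.
\]
Consequently, $p(G)\leq\prod_{v\in D}1/a(v)$.
\end{lemma}
\begin{proof}
Colour the vertices in the given order. When we reach $v$, exactly $\Delta+1-a(v)$ of its neighbours are coloured, so at least $a(v)$ colours are available. This gives the first inequality.

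Now suppose that the resulting colouring is to be frozen. By Claim~\ref{cla:once}, the coloured neighbours of $v$ must have distinct colours, so there are at most $a(v)$ choices for $v$. If $v$ is the last vertex of some $N[u]$, then there is at most one choice, since $v$ must take the one colour still missing from $N[u]$. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is not $\Delta$-regular, then $p(G)=0$ by Claim~\ref{cla:once}. Otherwise, fix a vertex $r$ and order $V$ by non-increasing distance from $r$. As $G$ is connected, every $v\neq r$ has a neighbour closer to $r$, so $a(v)\geq 2$. By Lemma~\ref{lem:greedy}, $p(G)\leq 2^{1-|D|}$.

Each vertex $u$ is equal or adjacent to a vertex of $D$, namely the last vertex of $N[u]$. Hence $|D|\geq n/(\Delta+1)>1$. Thus $|D|\geq 2$, and
\[
p(G)\leq 2^{1-|D|}\leq 2^{-|D|/2}\leq\big(1/\sqrt2\big)^{\frac{n}{\Delta+1}}\leq(6/7)^{\frac{n}{\Delta+1}}\;.\qedhere
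\]
\end{proof}

\section{Dependence on the maximum degree}\label{sec:sharp}

In this section we write $q=\Delta+1$. The next lemma and its proof are a special case of a result of Csikv\'ari and its proof (see~\cite[Theorem~8.3]{Zhao}).

\begin{lemma}\label{lem:lower}
If $G$ is $\Delta$-regular, then $|\Omega(G)|\geq (q!)^{n/q}$.
\end{lemma}
\begin{proof}
Order $V$ uniformly at random. The position of $v$ within $N[v]$ is uniform, so $a(v)$ is uniform on $[q]$. Taking logarithms and then expectations in the first inequality of Lemma~\ref{lem:greedy} gives $\log|\Omega(G)|\geq\frac{n}{q}\log(q!)$.
\end{proof}

As in~\cite{BBP}, we partition $V$ into closed neighbourhoods. We then bound $p(G)$ in two ways and multiply the bounds.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
There is nothing to prove unless $G$ has a frozen colouring, so fix one. By Claim~\ref{cla:once}, $G$ is $\Delta$-regular and the closed neighbourhoods of the vertices of colour $1$ partition $V$ into $s=n/q$ sets, which we call \emph{blocks}. Since $G$ is connected, we can number the blocks $B_1,\dots,B_s$ so that each $B_i$ with $i\geq 2$ contains a vertex $v_i$ with a neighbour in an earlier block. Let $f_i$ be the number of neighbours of $v_i$ in later blocks, and put $F=\prod_{i=2}^s(1+f_i)$.

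First, order $V$ block by block, with $v_i$ last in $B_i$ for each $i\geq 2$. As $B_i$ is a closed neighbourhood, $v_i\in D$. Also $a(v_i)=1+f_i$, so Lemma~\ref{lem:greedy} gives
\begin{equation}\label{eq:first}
p(G)\leq 1/F\;.
\end{equation}

Second, count the frozen colourings block by block. Each of them uses every colour exactly once on each block, so there are at most $q!$ choices for $B_1$. Let $i\geq 2$ and fix the restriction of a frozen colouring to $B_1\cup\dots\cup B_{i-1}$. Write $f=f_i$ and let $b\geq 1$ be the number of neighbours of $v_i$ in earlier blocks. By Claim~\ref{cla:once}, these neighbours use $b$ distinct colours, and the $q-b-f$ vertices of $N[v_i]\cap B_i$ must receive distinct colours among the other $q-b$. This can be done in $(q-b)!/f!$ ways. The remaining $b+f$ vertices of $B_i$ receive the colours still missing from $B_i$, in at most $(b+f)!$ ways. Since $f\leq q-1-b$, the number of choices for $B_i$ is at most
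\[
(q-b)!\,\prod_{j=1}^{b}(f+j)\;\leq\;(1+f)\,(q-b)!\,\prod_{j=2}^{b}(q-1-b+j)\;=\;(1+f)\,(q-1)!\;.
\]
Hence $|\Omega^*(G)|\leq F\,q^{1-s}\,(q!)^s$, and Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:second}
p(G)\leq F\,q^{1-s}\;.
\end{equation}
The product of~\eqref{eq:first} and~\eqref{eq:second} is $p(G)^2\leq q^{1-s}$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
If $p(G)>0$, then $s=n/q$ is an integer by the partition above, and $s\geq 2$ because $n>q$. The two bounds now follow from Theorem~\ref{thm:sharp}, as $s-1\geq s/2$ and $q^{s-1}\geq q\,2^{s-2}\geq qs/2=n/2$.
\end{proof}

\end{document}
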